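# Configuration space in a product, by the Tietze extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wiltshire-Gordon showed that the graphical configuration spaces of a product $X\times Y$ form a homotopy left Kan extension of those of $X$ and $Y$. We give a short proof from the definitions. The Kan extension is homotopy equivalent to a space of configurations carrying one number in $[0,1]$ on each edge. Forgetting these numbers is a weak equivalence by the Tietze extension theorem.

## 1. The theorem

For a finite simple graph $\Gamma=(V,E)$ and a space $X$, put
$$\operatorname{Conf}(\Gamma,X)=\{x\in X^V : x_u\ne x_v \text{ for all } uv\in E\}.$$
Let $\mathrm{GI}$ be the category of finite graphs and injections of vertex sets that send edges to edges. Let $\mathrm{GI}_2$ be the category of triples $(W,R,B)$, where $R$ and $B$ are sets of *red* and *blue* edges on a finite set $W$. An edge may have both colours, and morphisms are injections preserving each colour. Vertex sets are taken inside $\mathbb N$, so these categories are small. Define
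$$U(W,R,B)=(W,R\cup B),$$
$$\Pi(W,R,B)=\operatorname{Conf}((W,R),X)\times\operatorname{Conf}((W,B),Y)\subseteq (X\times Y)^W.$$
Then $U\colon \mathrm{GI}_2\to\mathrm{GI}$ is a functor, and $\operatorname{Conf}(-,X)$ and $\Pi$ are contravariant by precomposition. Let $\mathcal G(n)$ be the poset of graphs on $\{1,\dots,n\}$, and let $U_n\colon\mathcal G(n)\times\mathcal G(n)\to\mathcal G(n)$ be the restriction of $U$.

**Theorem** (Wiltshire-Gordon [WG, Theorems 1.10 and 1.8]). *Let $G,H$ be topological groups, $X$ a Hausdorff $G$-space and $Y$ a Hausdorff $H$-space. The canonical map*
$$\varepsilon\colon\ \mathbb L(U^{op})_!\,\Pi\longrightarrow \operatorname{Conf}(-,X\times Y)$$
*is a weak equivalence of functors $\mathrm{GI}^{op}\to\mathrm{Top}_{G\times H}$. The same holds with $U_n$ and $\mathcal G(n)$ in place of $U$ and $\mathrm{GI}$.*

### Previous work

The only proof I know in the literature is [WG, §5]. It has three parts.

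1. Cofinality arguments reduce the homotopy Kan extension to a homotopy colimit over a poset of open sets.
2. A theorem of Dugger and Isaksen [DI, Corollary 3.3] identifies the homotopy colimit of an open cover with the space covered.
3. Five further propositions identify the strict Kan extension.

One can shorten this by omitting the third part, but the topological work is then still inside the open-cover theorem. In [DI], that theorem rests on the Gray–May local criterion for weak equivalences, a comparison of Čech complexes, and another cofinality argument. One could substitute the more direct treatment in [BKRR, Appendix C], or Lurie's Seifert–van Kampen theorem [L, Theorem A.1.1]. These rest, respectively, on the same local criterion and on the homotopical small-simplices theorem.

### What is new

The proof below has the same hypotheses and concerns the same map, but uses none of the three parts. It needs no subdivision and no induction on edges or open sets. Beyond the elementary facts recalled in §2, it uses one theorem, and only for disks:

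> **Tietze.** A continuous function from a closed subset of $D^k$ to $I=[0,1]$ extends continuously to $D^k\to I$.

The proof also gives an explicit model and two conclusions not stated in [WG]. The map $\varepsilon$ is a weak equivalence on the fixed points of every subgroup of $G\times H$. For metrizable $X$ and $Y$, each of its components is a homotopy equivalence.

The general techniques are classical. The lemma in §2 is standard (see [DL, §3]), and Step 2 uses the familiar device of collapsing the ends of a mapping cylinder. Steps 2 and 3 are related to Segal's partition-of-unity argument [S, Proposition 4.1], and to the remark in the introduction of [DI] that such functions are needed only on the spaces used to test for weak equivalence. The contribution here is the cubical resolution in Step 1. It separates the theorem into independent extension problems for real functions, one for each edge.

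An appendix, independent of the rest, gives short direct proofs of the two applications stated in the introduction of [WG].

## 2. Definitions

Let $\mathcal C$ be a small category. For a covariant functor $A$ and a contravariant functor $F$ from $\mathcal C$ to spaces, put
$$A\otimes F=\Big(\coprod_c A(c)\times F(c)\Big)\Big/\sim,\qquad [f_*a,p]_d=[a,f^*p]_c\quad\text{for } f\colon c\to d.$$
We use only the universal property of this gluing and the fact that it commutes with $-\times I$. It may therefore be formed in spaces, compactly generated spaces, or $(G\times H)$-spaces. Groups act only on the factor $F$.

The Bousfield–Kan homotopy colimit of $F$ is $N\otimes F$, where $N(c)$ is the classifying space of the slice category $\mathcal C/c$ [BK, Chapter XII]. As usual for topological spaces, we use this formula without cofibrant replacement; it agrees with the derived colimit by [DI, Appendix A].

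The value at $\Gamma$ of the homotopy left Kan extension is $N\otimes\Pi$, formed over the comma category $\mathcal C=\Gamma/U$. An object of this category is a tuple $c=(W,R,B,\psi)$, where $\psi\colon\Gamma\to(W,R\cup B)$ is a morphism of $\mathrm{GI}$. Its morphisms are the morphisms of $\mathrm{GI}_2$ commuting with the maps $\psi$. The canonical map is
$$\varepsilon_\Gamma[a,p]_c=p\circ\psi .$$
It lands in $\operatorname{Conf}(\Gamma,X\times Y)$ because $\psi$ sends each edge to a red or blue edge. It is equivariant. It is natural because a morphism $\varphi\colon\Gamma'\to\Gamma$ acts on the Kan extension by replacing $\psi$ with $\psi\varphi$.

Thus it suffices to show that each $\varepsilon_\Gamma$ is a weak equivalence. For $U_n$, take $\mathcal C=\Gamma/U_n$, where all vertex maps are identities. The proof is the same word for word.

Call $A\colon\mathcal C\to\mathrm{Top}$ a *free resolution* if every $A(c)$ is contractible and $A$ is built from the empty functor by attaching, in order of dimension, cells $D^k\times\mathcal C(c,-)$ along $\partial D^k\times\mathcal C(c,-)$.

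The functor $N$ is a free resolution. Its values are contractible because $\mathcal C/c$ has a terminal object. It has one cell $\Delta^k\times\mathcal C(c_k,-)$ for each chain $c_0\to\dots\to c_k$ of non-identity arrows.

**Lemma.** *Any two free resolutions $A,A'$ are naturally homotopy equivalent.*

*Proof.* By Yoneda, extending a natural map into $A'$ over a cell $D^k\times\mathcal C(c,-)$ means extending a map $\partial D^k\to A'(c)$ over $D^k$. This is possible because $A'(c)$ is contractible. So there are natural maps $A\to A'$ and $A'\to A$. The same argument with $D^k\times I$ in place of $D^k$ gives natural homotopies from both composites to the identities. ∎

## 3. Proof of the theorem

Fix $\Gamma=(V,E)$ and write $Z=\operatorname{Conf}(\Gamma,X\times Y)$. Let $M\subseteq I^E\times Z$ be the subspace of triples $(t,x,y)$ such that, for every edge $uv$,
$$x_u=x_v\ \Rightarrow\ t_{uv}=0,\qquad\qquad y_u=y_v\ \Rightarrow\ t_{uv}=1. \tag{1}$$
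The group acts trivially on $t$. We factor $\varepsilon_\Gamma$ as
$$N\otimes\Pi\ \xrightarrow{\ h\otimes 1\ }\ Q\otimes\Pi\ \xrightarrow{\ j\ }\ M\ \xrightarrow{\ q\ }\ Z,$$
where $q$ is the projection and the other two maps are equivariant homotopy equivalences.

### Step 1. The cube is a free resolution

For $c=(W,R,B,\psi)$ in $\mathcal C$, put
$$Q(c)=\{t\in I^E:\ t_e>0\Rightarrow\psi(e)\in R,\quad t_e<1\Rightarrow \psi(e)\in B\}.$$
This is a face of the cube: its $e$-th factor is $\{1\}$, $\{0\}$ or $I$, according as $\psi(e)$ is only red, only blue, or both. In particular it is contractible. A morphism $c\to d$ gives an inclusion $Q(c)\subseteq Q(d)$, so $Q$ is a functor.

For $t\in I^E$, colour $\Gamma$ itself by making $e$ red when $t_e>0$ and blue when $t_e<1$. With $\psi=\mathrm{id}$, this is an object $c_t$ of $\mathcal C$, and $Q(c_t)$ is the smallest face containing $t$. A morphism $c_t\to c$ must be given on vertices by the map $\psi$ of $c$. That map preserves colours exactly when $t\in Q(c)$. Hence
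$$\mathcal C(c_t,c)\text{ is a point if } t\in Q(c),\text{ and is empty otherwise.} \tag{2}$$

For a face $\sigma$ of $I^E$, write $c_\sigma$ for the common value of $c_t$ on the relative interior of $\sigma$. By (2), $\sigma\times\mathcal C(c_\sigma,c)$ is $\sigma$ if $\sigma\subseteq Q(c)$, and is empty otherwise. So the skeleta of the cube build $Q$ with one cell $\sigma\times\mathcal C(c_\sigma,-)$ for each face $\sigma$.

Thus $Q$ is a free resolution. The lemma gives a natural homotopy equivalence $h\colon N\to Q$, and hence an equivariant homotopy equivalence $h\otimes1$.

### Step 2. $Q\otimes\Pi$ is homotopy equivalent to $M$

Condition (1) says exactly that $(x,y)\in\Pi(c_t)$. By (2), we therefore have a continuous map
$$j\colon Q\otimes\Pi\to M,\qquad j[t,p]_c=(t,p\psi).$$
Let $\rho\colon I\to I$ be $0$ on $[0,\frac13]$, be $1$ on $[\frac23,1]$, and be linear in between. Applied coordinatewise, it maps each face of the cube into itself. Define
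$$r\colon M\to Q\otimes\Pi,\qquad r(t,z)=[\rho t,z]_{c_t}.$$

To see that $r$ is continuous, fix $t$. For all $t'$ near $t$,
$$t\in Q(c_{t'})\qquad\text{and}\qquad \rho t'\in Q(c_t).$$
The first holds because the inequalities $t_e>0$ and $t_e<1$ persist near $t$. The second holds because $\rho$ is constant near $0$ and near $1$. By (2) there is then a morphism $c_t\to c_{t'}$, so
$$r(t',z')=[\rho t',z']_{c_t}\qquad\text{for }(t',z')\in M\text{ with } t' \text{ near } t.$$
The object $c_t$ is now fixed, so this expression is continuous in $(t',z')$.

The two composites are
$$jr(t,z)=(\rho t,z),\qquad rj[t,p]_c=[\rho t,p\psi]_{c_t}=[\rho t,p]_c.$$
The straight-line homotopy from $t$ to $\rho t$ fixes every coordinate equal to $0$ or $1$. It therefore preserves condition (1) and every $Q(c)$, and gives equivariant homotopies from both composites to the identities.

### Step 3. $q$ is a weak equivalence

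Let $(x,y)\colon D^k\to Z$ be a map, with $k\geq 0$, and let $(t,x,y)\colon\partial D^k\to M$ be a lift of its restriction to the boundary. We extend the lift over $D^k$.

For each edge $uv$, consider the subsets $\{x_u=x_v\}$ and $\{y_u=y_v\}$ of $D^k$. They are closed because $X$ and $Y$ are Hausdorff. They are disjoint because $(x,y)$ takes values in $Z$. Prescribe the values
$$0\ \text{ on }\{x_u=x_v\},\qquad 1\ \text{ on }\{y_u=y_v\},\qquad t_{uv}\ \text{ on }\partial D^k.$$
By (1) these agree on overlaps, so they define a continuous function on a closed subset of $D^k$. Tietze extends it to $t_{uv}\colon D^k\to I$. Together these functions give the required lift.

Lifting maps that are constant on the boundary shows that $q$ is surjective on homotopy groups at every basepoint. Lifting null-homotopies shows that it is injective. The cases $k=0,1$ give a bijection on path components. So $q$ is a weak equivalence.

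Finally, $q\circ j\circ(h\otimes1)$ sends $[a,p]_c$ to $p\psi$, so it is $\varepsilon_\Gamma$. This proves the theorem. ∎

## 4. Two refinements

**Corollary.**

1. *For every subgroup $K\le G\times H$, the map $\varepsilon_\Gamma$ is a weak equivalence on $K$-fixed points.*
2. *If $X$ and $Y$ are metric spaces, then $\varepsilon_\Gamma$ is a homotopy equivalence. If the actions are isometric, it is an equivariant homotopy equivalence.*

*Proof.* Steps 1 and 2 give equivariant homotopy equivalences, so it suffices to treat $q$.

For the first claim, $M^K=q^{-1}(Z^K)$, so Step 3 applies unchanged.

For the second, the formula
$$t_{uv}=\frac{d(x_u,x_v)}{d(x_u,x_v)+d(y_u,y_v)}$$
defines a section of $q$. The fibres of $q$ are faces of the cube, so moving $t$ along straight lines deforms $M$ onto this section. The section and the deformation are equivariant for isometric actions. ∎

## Appendix. The two applications

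These results are deduced from the theorem in [WG]. Both also have short direct proofs. Coefficients are integral, and $\operatorname{Conf}(n,-)$ refers to the complete graph on $n$ vertices.

**Proposition A** ([WG, Theorem 1.1]). *For a finite simplicial complex $X$ and $m,b\in\mathbb N$, the group $H_{mp+b}\operatorname{Conf}(n,X\times\mathbb C^p)$ is independent of $p$ for large $p$. It is then zero if $m$ is odd.*

The argument uses a complex of Bendersky–Gitler type [BG], filtered as in Tosteson's lattice spectral sequence [T]. Degeneration of that spectral sequence for products with $\mathbb R$ is announced in [T].

*Proof.* Put $P=(X\times\mathbb C^p)^n$. For an edge $e=uv$ of the complete graph, let $\Delta_e=\{z\in P:z_u=z_v\}$. For a set $S$ of edges, let
$$C^S=C_*(P)\Big/\sum_{e\in S}C_*(P\setminus\Delta_e).$$
The quotient maps, with alternating signs, form a sequence
$$0\to C_*\operatorname{Conf}(n,X\times\mathbb C^p)\to C^\emptyset\to\bigoplus_{|S|=1}C^S\to\bigoplus_{|S|=2}C^S\to\cdots.$$
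It splits as a sum over singular simplices. A singular simplex meeting no $\Delta_e$ contributes an isomorphism $\mathbb Z\to\mathbb Z$. Any other contributes the augmented cochain complex of a simplex, whose vertices are the $\Delta_e$ that it meets. So the sequence is exact, and the total complex of the $C^S$ computes the desired homology.

Filter this complex by the number of components of the graph with edge set $S$. The $i$-th quotient is a sum over partitions $\pi$ of $\{1,\dots,n\}$ into $n-i$ blocks. The summand for $\pi$ involves those $S$ whose components are the blocks of $\pi$.

All these $S$ have the same intersection $\Delta_\pi=\bigcap_{e\in S}\Delta_e$. Since chains subordinate to an open cover compute homology [H, Proposition 2.21], the maps $C^S\to C_*(P,P\setminus\Delta_\pi)$ are quasi-isomorphisms. The summand is therefore quasi-isomorphic to $L_\pi\otimes C_*(P,P\setminus\Delta_\pi)$. Here $L_\pi$ is a finite free complex depending only on $\pi$, with one generator in degree $-|S|$ for each such $S$.

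Now $\Delta_\pi$ is the product of the corresponding diagonal $D_\pi\subseteq X^n$ with a linear subspace of $\mathbb C^{pn}$ of real codimension $2pi$. By the relative Künneth theorem, the $i$-th quotient has homology $H_{*-2pi}(A_i)$, where
$$A_i=\bigoplus_{\pi\text{ with }n-i\text{ blocks}}L_\pi\otimes C_*(X^n,X^n\setminus D_\pi).$$
This complex is independent of $p$, and its homology lies in degrees between $-\binom n2$ and $n\dim X+1$. For large $p$, all connecting maps of the filtration therefore vanish for degree reasons, and
$$H_{mp+b}\operatorname{Conf}(n,X\times\mathbb C^p)\cong\bigoplus_i H_{(m-2i)p+b}(A_i).$$
For large $p$ this is $H_b(A_{m/2})$ if $m$ is even, and zero if $m$ is odd. ∎

**Proposition B** ([WG, Theorem 1.3]). *Let $T$ be a torus of rank $r\ge2$. The homology of $\operatorname{Conf}(3,T)/T$ is free and vanishes above degree $2r-2$. Its rank is $r(r+3)/2$ in degree $2r-2$, and $\binom{2r}{p}-3\binom{r}{p-r}$ in each degree $p<2r-2$.*

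*Proof.* Translating the third point to $0$ identifies the space with $(T\times T)\setminus A$, where $A$ is the union of the two axes and the diagonal. By Poincaré–Lefschetz duality, its $p$-th homology is $H^{2r-p}(T\times T,A)$.

The space $A$ is a wedge of three copies of $T$. For $a,b\in H^*(T)$ of positive degree, restriction to $A$ sends
$$a\times1\mapsto(a,0,a),\qquad 1\times b\mapsto(0,b,b),\qquad a\times b\mapsto(0,0,ab).$$
The ring $H^*(T)$ is generated in degree $1$. So restriction is bijective in degree $0$, injective with cokernel $\mathbb Z^r$ in degree $1$, and surjective in higher degrees.

By the long exact sequence, $H^k(T\times T,A)$ is free. Its rank is $0$ for $k\le1$, is $\binom{2r}{2}-3\binom r2+r=r(r+3)/2$ for $k=2$, and is $\binom{2r}{k}-3\binom rk$ for $k\ge3$. Put $k=2r-p$. ∎
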